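# A short proof of Spaas's non-classification theorem for Cartan subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spaas proved that the Cartan subalgebras of $(L^\infty(X)\rtimes\Gamma)\bar\otimes N$ are not classifiable by countable structures up to unitary conjugacy, provided the action is not strongly ergodic and unitary conjugacy of Cartan subalgebras of $N$ is not smooth. We give a short proof by an explicit Borel reduction of the summable equivalence relation $E_2$. The reduction uses only the Borel–Cantelli lemma, polar decomposition and measurable selection.

## 1. Introduction

As in [Sp], all II$_1$ factors have separable predual. The set of von Neumann subalgebras of a II$_1$ factor $N$ carries the Effros Borel structure, generated by the maps $B\mapsto\tau(E_B(y)z)$ for $y,z\in N$. We write $\sim$ for unitary conjugacy and $\sim_N$ for its restriction to the set $\operatorname{Cartan}(N)$ of Cartan subalgebras. We write $\mathcal N(B)$ for the unitary normalizer of $B$, and $\le_B$ for Borel reducibility.

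Throughout, $\Gamma\curvearrowright(X,\mu)$ is a free ergodic measure preserving action of a countable group on a standard probability space, $N$ is a II$_1$ factor, and
$$M=(L^\infty(X)\rtimes\Gamma)\bar\otimes N .$$
A sequence of Borel sets $D_k\subseteq X$ is *almost invariant* if $\mu(gD_k\triangle D_k)\to0$ for all $g\in\Gamma$. The action is *not strongly ergodic* if there is such a sequence whose measures converge to a number in $(0,1)$.

Packer [Pa] constructed uncountably many pairwise non-conjugate Cartan subalgebras of the hyperfinite II$_1$ factor. Speelman and Vaes [SV] constructed factors $N$ for which $\sim_N$ is not smooth. The main theorem of Spaas is the following.

**Theorem 1** ([Sp, Theorem B]). *If the action is not strongly ergodic and $\sim_N$ is not smooth, then $\sim_M$ is not classifiable by countable structures.*

I know of no earlier proof other than the one in [Sp].

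Identify $2^{\mathbb N}$ with the set of subsets of $\mathbb N=\{1,2,\dots\}$, and put
$$S\,E_0\,T\iff S\triangle T\text{ is finite},\qquad\quad S\,E_2\,T\iff\sum_{n\in S\triangle T}\frac1n<\infty .$$
We prove Theorem 1 in the following explicit form.

**Theorem 2.** *Suppose the action is not strongly ergodic. There is a Borel map $\pi:X\to2^{\mathbb N}$ such that, for every Borel reduction $\beta$ of $E_0$ to $\sim_N$, the map*
$$S\longmapsto A_S=\{b\in L^\infty(X)\bar\otimes N:\ b(x)\in\beta(S\cap\pi(x))\text{ for a.e. }x\}$$
*is a Borel reduction of $E_2$ to $\sim_M$.*

### Background

We use four standard facts. Spaas uses the first three as well, and uses Hjorth's general turbulence theorem in place of the fourth.

- **(F1)** Measurable selection [Ke, 18.1 and 21.10]. Let $Y$ be standard Borel and $Z\subseteq X\times Y$ Borel. Then the projection $X_0\subseteq X$ of $Z$ is measurable, and some Borel map $f:X\to Y$ satisfies $(x,f(x))\in Z$ for a.e. $x\in X_0$.
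- **(F2)** The space $\operatorname{Cartan}(N)$ is standard Borel and the relation $\sim_N$ is Borel [SV, Proposition 12].
- **(F3)** Every non-smooth Borel equivalence relation $E$ satisfies $E_0\le_B E$ [HKL].
- **(F4)** $E_2$ is not classifiable by countable structures [Hj]. The appendix gives a direct proof.

*Proof of Theorem 1 from Theorem 2.* By (F2) and (F3), $E_0\le_B{\sim_N}$. Hence $E_2\le_B{\sim_M}$, and (F4) applies. ∎

Facts (F2) and (F3) only translate the hypothesis, exactly as in [Sp]. The proof of Theorem 2, in Sections 2–4, uses only (F1).

### What is new

The contribution is the proof. Spaas first maps the orbit equivalence relation onto a hyperfinite one and identifies the latter with a rotation model on an infinite torus. He then rotates half-circles to obtain many homomorphisms to $E_0$.

Here no quotient or model is needed. We build one random set $\pi(x)\subseteq\mathbb N$, which contains $n$ with probability comparable to $1/n$, and obtain the whole family by intersecting it with fixed sets $S$. The operator algebraic part is shortened by selecting all the required unitaries pointwise.

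| Used in [Sp] | Replaced by |
|---|---|
| The Jones–Schmidt quotient theorem, the orbit equivalence theorems of Dye and Ornstein–Weiss, and a lifting lemma for almost invariant sequences | Borel–Cantelli (Lemma 3) |
| Popa's intertwining theorem and conjugacy criterion, commutants of direct integrals, and Borel fields of normalizers | Polar decomposition and selection (Lemmas 4 and 5) |
| A Borel space of homomorphisms, turbulence, and a generic ergodicity criterion | An exact reduction of $E_2$ (Section 4), and (F4) |

The use of fields of Cartan subalgebras is due to Spaas, and Lemma 5 reproves the facts about them that we need. The asymptotic independence of almost invariant sets, and their coding by a map to $2^{\mathbb N}$, go back to Jones and Schmidt [JS]. Lemma 4 is a classical patching argument; compare [FM] and [Po, Theorem A.1].

Section 5 is not needed for Theorem 1. It gives short proofs of Spaas's results on McDuff factors and on the structure of $\operatorname{Cartan}(M)$. We do not treat his separate theorem on conjugacy by automorphisms.

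## 2. A random set of integers

**Lemma 3.** *If the action is not strongly ergodic, there is a Borel map $\pi:X\to2^{\mathbb N}$ such that:*

1. *for every $g\in\Gamma$, the set $\pi(gx)\triangle\pi(x)$ is finite for a.e. $x$;*
2. *for every $S\subseteq\mathbb N$, the set $S\cap\pi(x)$ is a.e. finite if $\sum_{n\in S}1/n<\infty$, and a.e. infinite otherwise.*

*Proof.* Let $(D_k)$ be almost invariant with $\mu(D_k)\to s$. Every weak limit point of $(1_{D_k})$ in $L^2(X)$ is invariant, so it equals the constant $s$ by ergodicity. Thus
$$\mu(D_k\cap C)\to s\,\mu(C)\quad\text{for every Borel set }C. \tag{1}$$

Fix such a sequence $(D_k)$ with limiting measure $t\in(0,1)$. Suppose $(C_k)$ is almost invariant with limiting measure $s$. If $l_k\to\infty$ fast enough, then $(C_k\cap D_{l_k})$ is almost invariant with limiting measure $st$, by (1). So every power $t^m$, $m\ge0$, is the limiting measure of an almost invariant sequence.

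Enumerate $\Gamma=\{g_1,g_2,\dots\}$. We choose Borel sets $X_1,X_2,\dots$ recursively. At step $n$, some power of $t$ lies in $(t/n,1/n]$. Take $X_n$ far enough along the corresponding almost invariant sequence that
$$\mu(g_iX_n\triangle X_n)\le2^{-n}\ \ (i\le n),\qquad \mu(X_n)\le\frac2n,\qquad \mu(X_n\cap C)\ge\frac tn\,\mu(C)$$
for every $C$ in the finite Boolean algebra generated by $X_1,\dots,X_{n-1}$. This is possible by (1).

Put $\pi(x)=\{n:x\in X_n\}$. By Borel–Cantelli, the first inequality gives assertion 1, and the second gives the convergent case of assertion 2. The third gives, by induction on the size of a finite set $F\subseteq\mathbb N$,
$$\mu\{x:F\cap\pi(x)=\emptyset\}\le\prod_{n\in F}\Big(1-\frac tn\Big).$$
So if $\sum_{n\in S}1/n=\infty$, then $\pi(x)$ almost surely meets every tail of $S$. ∎

## 3. Fields of Cartan subalgebras

Let $B,C\subseteq N$ be maximal abelian. A *partial conjugacy* from $B$ to $C$ is a partial isometry $v\in N$ with $v^*v\in B$, $vv^*\in C$ and $vBv^*=Cvv^*$.

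**Lemma 4.** *Let $B,C\subseteq N$ be maximal abelian subalgebras, generated by families of self-adjoint elements $(b_j)$ and $(c_j)$. Suppose $a\in N$ satisfies $ab_j=c_ja$ for all $j$, and let $a=v|a|$ be its polar decomposition.*

1. *We have $|a|\in B$, and $v$ is a partial conjugacy from $B$ to $C$.*
2. *If $B$ and $C$ are Cartan and $a\ne0$, then $B\sim C$.*

*Proof.* 1. Taking adjoints gives $b_ja^*=a^*c_j$. So $a^*a$ commutes with $B$, and $aa^*$ commutes with $C$. Hence $|a|,v^*v\in B$ and $vv^*\in C$. Since $v$ is the strong limit of $a(|a|+\varepsilon)^{-1}$ as $\varepsilon\downarrow 0$, we also have $vb_j=c_jv$. Thus $\operatorname{Ad}v$ carries the generators $b_jv^*v$ of $Bv^*v$ to the generators $c_jvv^*$ of $Cvv^*$.

2. Partial conjugacies are stable under right multiplication by elements of $\mathcal N(B)$ and projections of $B$. They are likewise stable under left multiplication by elements of $\mathcal N(C)$ and projections of $C$. Take a maximal family of nonzero partial conjugacies with orthogonal initial projections and orthogonal final projections. Its sum $w$ is a partial conjugacy.

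Suppose $w$ is not unitary. Then $p=1-w^*w$ and $q=1-ww^*$ are both nonzero, since they have the same trace. In a factor, $yNz\ne0$ whenever $y,z\neq0$. Each of the two normalizers spans a weakly dense subspace of $N$. So we can choose $s\in\mathcal N(B)$ with $vsp\ne0$, and then $r\in\mathcal N(C)$ with $qrvsp\ne0$. This partial conjugacy contradicts maximality. ∎

Put $P=L^\infty(X)\bar\otimes N$, the algebra of bounded Borel maps $X\to N$ modulo null sets. Then $M=P\rtimes\Gamma$, with $(u_gbu_g^*)(x)=b(g^{-1}x)$. Freeness gives $L^\infty(X)'\cap M=P$. Fix a $\|\cdot\|_2$-dense sequence $(y_i)$ in the self-adjoint part of $N$. We also view its terms as constant functions in $P$.

The map $(B,y)\mapsto E_B(y)\in L^2(N)$ is Borel in $B$ and $\|\cdot\|_2$-continuous in $y$, so it is jointly Borel. In particular, the condition $uBu^*=C$ is Borel in $(u,B,C)$, because it says that $uE_B(y_i)u^*=E_C(uy_iu^*)$ for all $i$.

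A *field* is a Borel map $x\mapsto B_x$ from $X$ to the abelian von Neumann subalgebras of $N$. It defines an abelian von Neumann algebra
$$[B]=\{b\in P:b(x)\in B_x\text{ a.e.}\}\supseteq L^\infty(X).$$
The conditional expectation onto $[B]$ is given by
$$E_{[B]}(y)(x)=E_{B_x}\big(E_P(y)(x)\big)\qquad(y\in M). \tag{2}$$
Indeed, the right side defines an element of $[B]$ whose difference from $y$ is orthogonal to $[B]$. In particular, the values at $x$ of the elements $E_{[B]}(y_i)$ generate $B_x$.

Call a field *admissible* if, for a.e. $x$, the algebra $B_x$ is Cartan in $N$ and $B_{gx}\sim B_x$ for all $g\in\Gamma$.

**Lemma 5.** *Let $B$ and $C$ be admissible fields.*

1. *If $B_x\sim C_x$ a.e., then $w[B]w^*=[C]$ for some unitary $w\in P$.*
2. *$[B]$ is a Cartan subalgebra of $M$.*
3. *If $[B]\sim[C]$ in $M$, then $B_x\sim C_x$ on a set of positive measure.*

*Proof.* 1. By (F1), select unitaries $w(x)$ with $w(x)B_xw(x)^*=C_x$.

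2. An element of $[B]'\cap M$ commutes with $L^\infty(X)$, so it lies in $P$. It commutes with every $E_{[B]}(y_i)$, so its value at a.e. $x$ lies in $B_x'\cap N=B_x$. Thus $[B]$ is maximal abelian.

By (F1), select a sequence $(v_n(x))_n$ in $\mathcal N(B_x)$ with dense linear span in $L^2(N)$. Such sequences exist because $B_x$ is Cartan, and having dense span is a $G_\delta$ condition on $\mathcal U(N)^{\mathbb N}$. The unitaries $v_n\in P$ normalize $[B]$. If $\xi\in L^2(P)=L^2(X;L^2(N))$ is orthogonal to every $L^\infty(X)v_n$, then $\xi(x)\perp v_n(x)$ for all $n$ and a.e. $x$, so $\xi=0$. Hence $\mathcal N([B])''$ contains $P$.

Finally, $u_g[B]u_g^*$ is the algebra of the field $x\mapsto B_{g^{-1}x}$. By part 1, there is a unitary $w_g\in P$ such that $w_gu_g$ normalizes $[B]$. So $\mathcal N([B])''$ also contains every $u_g$.

3. Let $u\in\mathcal U(M)$ satisfy $u[B]u^*=[C]$. List the elements $E_{[B]}(y_i)$ and $u^*E_{[C]}(y_i)u$ in a single sequence $(b_j)$ in $[B]$, and put $c_j=ub_ju^*\in[C]$. For a.e. $x$, the self-adjoint elements $b_j(x)$ generate $B_x$, and the $c_j(x)$ generate $C_x$.

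For $g\in\Gamma$ put $a_g=E_P(uu_g^*)$. Comparing Fourier coefficients in $ub_j=c_ju$ gives
$$a_g(x)\,b_j(g^{-1}x)=c_j(x)\,a_g(x)\quad\text{for all }j\text{ and a.e. }x. \tag{3}$$
Some $a_g$ is nonzero. By Lemma 4, $B_x\sim B_{g^{-1}x}\sim C_x$ for a.e. $x$ with $a_g(x)\ne0$. ∎

## 4. Proof of Theorem 2

Take $\pi$ from Lemma 3 and put $B^S_x=\beta(S\cap\pi(x))$. By Lemma 3(1), the field $B^S$ is admissible. So $A_S=[B^S]$ is a Cartan subalgebra of $M$, by Lemma 5(2).

For $y,z\in M$, formula (2) gives
$$\tau(E_{A_S}(y)z)=\int_X\tau\Big(E_{\beta(S\cap\pi(x))}\big(E_P(y)(x)\big)\,E_P(z)(x)\Big)\,d\mu(x).$$
The integrand is bounded and Borel in $(S,x)$, so $S\mapsto A_S$ is Borel.

Since $\beta$ is a reduction of $E_0$,
$$B^S_x\sim B^T_x\iff(S\triangle T)\cap\pi(x)\text{ is finite}.$$
By Lemma 3(2), this holds almost everywhere if $S\,E_2\,T$, and fails almost everywhere otherwise. By Lemma 5(1) and (3), $A_S\sim A_T$ if and only if $S\,E_2\,T$. ∎

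This completes the proof of Theorem 1.

## 5. Two complements

### McDuff factors

Spaas proves the next result by a separate argument, using Packer's theorems and turbulence for cocycles. It follows directly from Theorem 2.

**Corollary 6** ([Sp, Theorem F and Corollary G]). *Let $Q$ be a McDuff II$_1$ factor with a Cartan subalgebra $A$, for instance the hyperfinite factor $R$. Then $E_2\le_B{\sim_Q}$, so $\sim_Q$ is not classifiable by countable structures.*

*Proof.* Write $R=\overline{\bigotimes}_nM_2(\mathbb C)$ and $N=Q\bar\otimes R$. In the $n$-th copy of $M_2(\mathbb C)$, let
$$z_n^S=\begin{pmatrix}0&1\\1&0\end{pmatrix}\ \text{ if }n\in S,\qquad z_n^S=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\ \text{ if }n\notin S.$$
Then $\beta(S)=A\bar\otimes\{z_n^S:n\in\mathbb N\}''$ is Cartan in $N$. The map $\beta$ is Borel, since $E_{\beta(S)}(y)$ is continuous in $S$ for each $y$.

If $S\triangle T$ is finite, then clearly $\beta(S)\sim\beta(T)$. Conversely, suppose $u\beta(S)u^*=\beta(T)$. For $n\in S\triangle T$ we have $z_n^S\perp\beta(T)$, so $\|uz_n^Su^*-z_n^S\|_2=\sqrt2$. As $(z_n^S)_n$ is a central sequence, $S\triangle T$ is finite.

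Now apply Theorem 2 to the translation action of $\bigoplus_{\mathbb N}\mathbb Z/2$ on $\prod_{\mathbb N}\mathbb Z/2$. The sets $\{x:x_k=0\}$ are almost invariant, and $M\cong R\bar\otimes N\cong Q$. ∎

### The structure theorem

Here we use Popa's notation $\prec_M$. As in [Sp], $\mathcal C_{rss}$ is the class of non-amenable groups $\Gamma$ with the following property. In every tracial crossed product $P\rtimes\Gamma$, if $A$ is amenable relative to $P$, then either $A\prec P$ or $\mathcal N(A)''$ is amenable relative to $P$.

**Theorem 7** ([Sp, Theorem A]). *If $\Gamma\in\mathcal C_{rss}$, the Cartan subalgebras of $M$ are exactly the unitary conjugates of the algebras $[B]$ with $B$ admissible.*

We use two classical facts about a maximal abelian subalgebra $B$ of a finite von Neumann algebra. Every projection is unitarily conjugate to one in $B$ [Ka]. Every partial conjugacy from $B$ to itself lies in $\mathcal N(B)''$ [Dy].

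*Proof.* One inclusion is Lemma 5(2). For the other, let $A\subseteq M$ be Cartan and put $D=L^\infty(X)$.

Since $\Gamma$ is non-amenable, $M$ is not amenable relative to $P$ [OP, Proposition 2.4]. Hence $A\prec_MP$. Passing to relative commutants reverses $\prec_M$ [Va, Lemma 3.5], so $D\prec_MA$. Call $a\in M$ an *intertwiner* if there is a possibly non-unital $*$-homomorphism $\theta:D\to A$ with $ad=\theta(d)a$ for all $d\in D$. By the definition of $\prec_M$, there is a nonzero intertwiner $a_0$.

*Step 1: conjugating $A$ into $P$.* Take a maximal family of nonzero partial isometries $v_i$ that are intertwiners, with orthogonal initial projections and with orthogonal final projections lying in $A$. Their sum $v$ is an intertwiner, for $\theta(d)=\sum_i\theta_i(d)v_iv_i^*$. We have $p=1-v^*v\in D'\cap M$ and $q=1-vv^*\in A$.

Suppose $v$ is not unitary. Both $D$ and $A$ are regular in the factor $M$. As in Lemma 4, there are $s\in\mathcal N(D)$ and $r\in\mathcal N(A)$ with $qra_0sp\ne0$. This element is an intertwiner for some $\theta'$ with $f=\theta'(1)\le q$, and so is its polar part $w$.

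The projection $ww^*$ lies in $\theta'(D)'\cap fMf$, in which $Af$ is maximal abelian. After multiplying $w$ on the left by a unitary of that algebra, we may assume $ww^*\in Af$. Since $w^*w\le p$, this contradicts maximality.

So $v$ is unitary and $vDv^*\subseteq A$. Replacing $A$ by $v^*Av$, we have $D\subseteq A\subseteq P$.

*Step 2: the fibres.* Let $b$ be a self-adjoint generator of $A$, and put $B_x=W^*(b(x))$. This is a field, since $E_{B_x}$ is computed by Gram–Schmidt from the powers of $b(x)$. The algebra $[B]$ is abelian and contains $b$, so $[B]=A$.

By (F1), select a unitary in $(B_x'\cap N)\setminus B_x$ wherever one exists, and take $1$ elsewhere. The resulting element commutes with $A$, so it lies in $[B]$. Hence a.e. $B_x$ is maximal abelian.

Fix $g\in\Gamma$, and let $u$ range over a countable dense subset of $\mathcal N(A)$. The coefficients $a_g=E_P(uu_g^*)$ span a dense subspace of $L^2(P)$. Each constant $y_i$ is therefore an a.e. limit of linear combinations of them. So their values $a_g(x)$ span a dense subspace of $L^2(N)$ for a.e. $x$.

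The derivation of (3) did not use admissibility, so (3) holds here with $C=B$. For $g=e$, Lemma 4(1) gives $a_e(x)\in\mathcal N(B_x)''$. Thus a.e. $B_x$ is Cartan. For arbitrary $g$, Lemma 4(2) now gives $B_{g^{-1}x}\sim B_x$ a.e. ∎

## Appendix. A direct proof of (F4)

This special case of Hjorth's theorem is well known. We include a proof so that the argument does not depend on turbulence theory. It uses Scott analysis, in the spirit of Kanovei–Reeken [KR] and Larson–Zapletal [LZ]. A *cylinder of length $m$* is a subset of $2^{\mathbb N}$ obtained by fixing the first $m$ coordinates.

**Lemma 8.** *If a Borel map $h:2^{\mathbb N}\to2^{\mathbb N}$ takes countably many values on each $E_2$-class, then it takes countably many values on some comeager set.*

*Proof.* Choose an $E_0$-invariant dense $G_\delta$ set $C$ on which $h$ is continuous. It suffices to show that every cylinder $U$ contains a cylinder $V$ such that $h$ is constant on $C\cap V$. Suppose this fails for $U$, of length $m$. For $k>m$, put
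$$O_k=\{S\in C\cap U: h(S\triangle\{n\})\ne h(S)\text{ for some }n\ge k\}.$$
This set is open in $C\cap U$. It is also dense. Indeed, if it missed a cylinder $V\subseteq U$ of length at least $k$, then $h|_{C\cap V}$ would be invariant under finite changes within $V$, and so constant by continuity.

Let $G$ be the set of $S\in U$ all of whose finite modifications beyond $m$ lie in every $O_k$. It is a dense $G_\delta$ subset of $U$. Let $Y$ be a nonempty intersection of $G$ with an $E_2$-class, equipped with the metric $d(S,T)=\sum_{n\in S\triangle T}1/n$.

On the class, $d$ is complete and refines the product topology. So $Y$ is a Baire space and $h|_Y$ is continuous. For $S\in Y$, the points $S\triangle\{n\}$ with $n>m$ lie in $Y$ and converge to $S$, and infinitely many of them have a value different from $h(S)$. Thus the countably many fibres of $h|_Y$ are closed and nowhere dense, a contradiction. ∎

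*Proof of (F4).* Suppose $S\mapsto\mathcal A_S$ is a Borel reduction of $E_2$ to isomorphism of structures on $\mathbb N$ in a countable language. For a finite tuple $\bar a$ and $\alpha<\omega_1$, define recursively
$$t_\alpha(S,\bar a)=\{\text{atomic formulas true of }\bar a\text{ in }\mathcal A_S\}\ \cup\ \{(\gamma,t_\gamma(S,\bar ac)):\gamma<\alpha,\ c\in\mathbb N\}.$$
Note that $t_\alpha$ determines $t_\gamma$ for $\gamma\le\alpha$. By induction, isomorphisms preserve these types, and the condition $t_\alpha(S,\bar a)=t_\alpha(T,\bar b)$ is Borel in $(S,T)$.

We claim that each map $S\mapsto t_\alpha(S,\bar a)$ takes countably many values on a comeager set. Assume this for all $\gamma<\alpha$ and all tuples. Then there is a countable set $Q$ with $t_\alpha(S,\bar a)\subseteq Q$ for comeager many $S$. The map $S\mapsto t_\alpha(S,\bar a)\cap Q\in2^Q$ is Borel. Its values on the $E_2$-class of $S$ are among the countably many sets $t_\alpha(S,\bar b)\cap Q$. Lemma 8 proves the claim.

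Since $t_\alpha(S,\emptyset)$ is $E_0$-invariant, the claim and the topological zero–one law show that it is constant on a comeager set.

For fixed tuples $\bar a,\bar b$ of equal length, the Borel sets
$$\{(S,T):t_\alpha(S,\bar a)=t_\alpha(T,\bar b),\ \ t_{\alpha+1}(S,\bar a)\ne t_{\alpha+1}(T,\bar b)\}\qquad(\alpha<\omega_1)$$
are pairwise disjoint, so only countably many are non-meager. Choose $\alpha$ for which they are meager for all $\bar a,\bar b$. For comeager many $(S,T)$, the pairs $(\bar a,\bar b)$ with $t_\alpha(S,\bar a)=t_\alpha(T,\bar b)$ then form a back-and-forth system containing the empty pair. Hence $\mathcal A_S\cong\mathcal A_T$ for these $(S,T)$.

So $E_2$ is comeager in $2^{\mathbb N}\times2^{\mathbb N}$. This is impossible: since $\sum_n 1/n=\infty$, the relation $E_2$ is disjoint from its image under the homeomorphism $(S,T)\mapsto(S,\mathbb N\setminus T)$. ∎
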